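\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sig}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[From uniform to non-uniform Edgeworth expansions]{From uniform to
non-uniform Edgeworth expansions: optimal weights and a necessary and
sufficient condition}
\author{Claude}
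\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Hafouta's non-uniform Edgeworth expansions for weakly dependent
random variables. Assuming only his bounds on the logarithmic characteristic
function near the origin, we show that uniform expansions imply non-uniform
ones with the optimal power. There is no loss at order one, and at higher
orders the loss is a logarithm whose exponent we determine. His hypothesis on
a derivative of the characteristic function is therefore largely unnecessary.
We also show that it is not sufficient as stated. For bounded functionals of
$\phi$-mixing inhomogeneous Markov chains we find a condition, involving no
rate of decay, which is necessary and sufficient for stable expansions of a
given order $r$. It yields Gaussian weights, and it improves the error in the
transport distance of order $p$ from $o(\sig_n^{-r/p})$ to $o(\sig_n^{-r})$.
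For iid summands and stationary elliptic chains, and $r\ge2$, the condition
is $|t|^{2/(r-1)}(1-|\psi(t)|)\to\infty$, where $\psi$ is the characteristic
function of one summand.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Uniform and non-uniform Edgeworth expansions}
Consider centered random variables $S_n$ whose standard deviations $\sig_n$
tend to infinity. Put $W_n=(S_n-A_n)/B_n$, where $A_n=O(1)$ and
$B_n=\sig_n+O(1)$, and write
$$
F_n(x)=\PP(W_n\le x),\qquad \psi_n(t)=\E[e^{itS_n}].
$$
Let $\Phi$ and $\varphi$ be the standard normal distribution function and
density. Following \cite{H}, the \emph{expansion of order $r$ with power $s$}
is the statement
$$
\sup_{x\in\R}\,(1+|x|)^s\Big|F_n(x)-\Phi(x)-\varphi(x)\sum_{j=1}^r
B_n^{-j}H_{j,n}(x)\Big|=o(\sig_n^{-r}),
$$
where the $H_{j,n}$ are polynomials with bounded degrees and coefficients.
For $s=0$ the expansion is called \emph{uniform}.

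Suppose first that the summands are iid, with enough moments and with
characteristic function $\psi$. Esseen \cite{Es} showed that the expansion of
order one holds exactly in the non-lattice case. Higher orders hold under
Cram\'er's condition $\limsup_{|t|\to\infty}|\psi(t)|<1$, and the non-uniform
version of this fact is due to Osipov, see \cite[Ch.~VI]{Pe}. For the uniform
expansion it suffices that $1-|\psi(t)|\ge c|t|^{-\zeta}$ for large $|t|$,
with $\zeta(r-1)<2$. Sufficient conditions of this type for dependent
summands appear in \cite{FL,DH} and, most recently, in \cite{HPW}.

Less is known about necessity. For iid summands, Bobkov \cite{Bo2} related
polynomial rates of approximation to lower bounds on $1-|\psi|$ in both
directions, up to logarithmic factors. Bickel and Robinson \cite{BR} gave a
criterion in terms of finite differences of $F_n$ itself. For dependent
summands, characterizations of the first order expansion are given in
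\cite{DH,JWZ}.

Under dependence, expansions with polynomial weights go back to G\"otze and
Hipp \cite{GH}, who used a conditional Cram\'er condition. Jirak \cite{J1,J2}
recently proved non-uniform Berry--Esseen bounds with optimal weights for
functionals of iid sequences. Our starting point is the general higher order
result of Hafouta \cite[Theorem 8]{H}. It has two hypotheses. The first is a
bound on $m+1$ derivatives of $\ln\psi_n$ near the origin (Assumption
\ref{A1} below). The second is that for all small $c$ and large $K$,
\begin{equation}\label{Der}
\int_{c\le|t|\le K\sig_n^{m-3}}|\psi_n^{(m)}(t)|\,\frac{dt}{|t|}=o(\sig_n^2).
\end{equation}
Its conclusion is the expansion of every order $r\le m-2$ with power $m$.

\subsection{Main results}
Our basic result, Theorem \ref{Main}, is a pointwise smoothing inequality
which requires only Assumption \ref{A1}. It leads to the following.

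\begin{itemize}
\item The uniform expansion of order one implies the one with power $m+1$.
The uniform expansion of order $r$ implies those of all lower orders with
power $m+1$. At order $r$ itself, a uniform error
$o(\sig_n^{-r}(\ln\sig_n)^{-s/2})$ gives any prescribed power $s\le m+1$
(Theorem \ref{Poly}). None of this uses \eqref{Der}. The power $m+1$ is
optimal, and so is the logarithm when $r\ge2$.

\item The two hypotheses of \cite[Theorem 8]{H} allow an atom of size
$c/\sig_n$ (Example \ref{Atom}), so that statement needs one more hypothesis.
The weakest possible one, namely the uniform expansion, is enough.

\item When $\ln\E[e^{zS_n}]$ is analytic, the decay of $\psi_n$ that is
available in the standard examples gives \emph{Gaussian} weights (Theorem
\ref{Gauss}).

\item For bounded functionals of $\phi$-mixing inhomogeneous Markov chains
there is no logarithmic loss. Uniform expansions and expansions with Gaussian
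weights are equivalent, if both are required for all blocks of summands and
all bounded boundary terms. They hold if and only if the norms of the Fourier
operators \emph{tend to zero}, at any speed, for
$1/K\le|t|\le K\sig^{r-1}$ (Theorem \ref{MC}).

\item For iid summands and stationary elliptic chains, the expansion of order
$r\ge2$, uniform or not, holds if and only if
\begin{equation}\label{Crit}
\lim_{|t|\to\infty}|t|^{2/(r-1)}\big(1-|\psi(t)|\big)=\infty
\end{equation}
(Theorem \ref{Stat}). To our knowledge this is new even for uniform
expansions of iid sums.
\end{itemize}
For dynamical systems and products of random matrices we obtain Gaussian
weights under the known sufficient conditions. We do not prove a
characterization there.

\subsection{Application to transport distances}
For $1\le p<\infty$ with conjugate exponent $q$, let
$$
\cW_p(F,G)=\sup\Big\{\int|u(F(x))-u(G(x))|\,dx:\ u\in C^1(\R),\
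\|u'\|_{L^q}\le1\Big\}.
$$
Bobkov \cite{Bo1} showed that this is the usual transport distance when $F$
and $G$ are distribution functions with finite $p$-th moments. He used it to
treat signed Edgeworth approximations of iid sums under Cram\'er's condition.
For first order bounds under weak dependence see \cite{J2} and the references
there. In \cite[Theorem 10]{H} the expansion of order $r$ has error
$o(\sig_n^{-r/p})$ in $\cW_p$. Theorem \ref{Trans} improves this by a power
of $\sig_n$ for every $p>1$ in the range considered there. With Gaussian
weights it gives $o(\sig_n^{-r})$ for all $p$.

\section{Main abstract result}
All estimates are meant for large $n$. The constants $c,C>0$ may change from
line to line, and do not depend on $n,x,t$ or $T$. Our first assumption is
\cite[Assumption 4]{H} after a change of scale. It originates in \cite{DH}.

\begin{assumption}\label{A1}
For an integer $m\ge2$ there are $\ve\in(0,1)$ and $C_0$ such that on
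$[-2\ve,2\ve]$ the function $\psi_n$ has no zeros, is $m+1$ times
differentiable, and satisfies
$$
|(\ln\psi_n)^{(j)}(t)|\le C_0\sig_n^2,\qquad 3\le j\le m+1 .
$$
\end{assumption}

Using the case $j=3$, we decrease $\ve$ so that
\begin{equation}\label{small}
|\psi_n(t)|\le e^{-\sig_n^2t^2/3},\qquad |t|\le2\ve .
\end{equation}
One of $m$ and $m+1$ is even, so the formula for moments in terms of
cumulants gives $\E|S_n|^m=O(\sig_n^m)$.

\subsection{The Edgeworth polynomials}
Let $\gamma_j(S_n)$ be the $j$-th cumulant of $S_n$. Set $\kappa_1=-A_n$,
$\kappa_2=(\sig_n^2-B_n^2)/B_n$, and $\kappa_j=\gamma_j(S_n)/B_n^2$ for
$3\le j\le m$. These numbers are bounded in $n$. With
$\alpha_j=\max(1,j-2)$, define
$$
Q_n(t,z)=\sum_{j=1}^m\kappa_jz^{\alpha_j}\frac{(it)^j}{j!},\qquad
e^{Q_n(t,z)}=\sum_{k\ge0}z^kP_{k,n}(it),\qquad
\Psi_{r,n}=\sum_{k=0}^rB_n^{-k}P_{k,n}\Big(-\frac d{dx}\Big)\Phi .
$$
For $r\le m-2$ this is the usual Edgeworth approximation, and it does not
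depend on $m$. We always use it, which is no restriction by Remark
\ref{Unique}. We have $\Psi_{0,n}=\Phi$ and, for fixed $l>r$,
\begin{equation}\label{diff}
|\Psi_{l,n}(x)-\Psi_{r,n}(x)|+|\Psi'_{l,n}(x)-\Psi'_{r,n}(x)|
\le C\sig_n^{-r-1}(1+|x|)^C\varphi(x).
\end{equation}

\subsection{A pointwise smoothing inequality}
\begin{definition}
Let $M\ge1$. A measurable function $w:\R\to\R$ is an \emph{$M$-weight at $x$}
(for the index $n$) if $w(x)=1$, $\E|w(W_n)|\le M$, and on
$\{y:|y-x|\le\sig_n^{-1/2}\}$ it is of class $C^{2m}$ with
$|w^{(l)}|\le M\sig_n^{l/2}$ for $0\le l\le2m$.
\end{definition}

For $T\ge\ve$ put
$$
\cJ_n(w,T)=\int_{\ve\le|t|\le T}\big|\E[w(W_n)e^{itS_n}]\big|\frac{dt}{|t|},
\qquad
\cR_n(x)=\frac{\ln\big(2+\min(|x|,\ln\sig_n)\big)}
{\sig_n^{m-1}(1+|x|)^{m+1}} .
$$

\begin{theorem}\label{Main}
Let Assumption \ref{A1} hold and let $M\ge1$. There are $C$ and $n_0$ such
that for all $n\ge n_0$, $x\in\R$, $T\ge\ve$ and every $M$-weight $w$ at $x$,
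$$
|F_n(x)-\Psi_{m-2,n}(x)|\le
C\Big(\frac{\varphi(x)}{T\sig_n}+\cJ_n(w,T)+\cR_n(x)\Big).
$$
\end{theorem}

The smoothing error $1/(T\sig_n)$ carries the factor $\varphi(x)$, although
only finitely many moments are assumed. Moreover $\cJ_n(w,\ve)=0$, so the
theorem is informative even if nothing is known about $\psi_n$ away from the
origin.

\begin{theorem}\label{Poly}
Let Assumption \ref{A1} hold, let $1\le r\le m-2$, and set
$\Delta_n=\sup_x|F_n(x)-\Psi_{r,n}(x)|$.

(i) For all $x$,
\begin{equation}\label{min}
|F_n(x)-\Psi_{r,n}(x)|\le
C\min\big(\Delta_n,\varphi(x)/\sig_n\big)+C\cR_n(x).
\end{equation}
If $0\le s\le m+1$ and $\Delta_n=o(\sig_n^{-r}(\ln\sig_n)^{-s/2})$, then the
expansion of order $r$ holds with power $s$.

(ii) If the uniform expansion of order $r$ holds, then the expansions of all
orders up to $\max(1,r-1)$ hold with power $m+1$.

(iii) Let $0\le j\le m+1$ be an integer with $\E|S_n|^j=O(\sig_n^j)$, which
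is automatic for $j\le m$. Suppose that for every $K\ge1$,
\begin{equation}\label{Ij}
\cI_{j,n}(K):=\sig_n^{-j}\int_{\ve\le|t|\le K\sig_n^{r-1}}
|\psi_n^{(j)}(t)|\frac{dt}{|t|}=o(\sig_n^{-r}).
\end{equation}
If $j=0$, the uniform expansion of order $r$ holds. If $j\ge1$, the uniform
expansion of order $r$ is equivalent to the one with power $j$.
\end{theorem}

\begin{remark}
Condition \eqref{Der} gives \eqref{Ij} with $j=m$ and $r=m-2$. So part (iii)
contains the corrected form of \cite[Theorem 8]{H}. The proof in \cite{H}
uses \eqref{Der} to bound $\cI_{0,n}$ as well, and this is the step that
fails in Example \ref{Atom}. The operator estimates used there to verify
\eqref{Der} also bound $\psi_n$ itself, so this point does not affect those
applications.
\end{remark}

\subsection{Gaussian weights}
\begin{assumption}\label{A2}
On a complex disc around $0$ which does not depend on $n$, the function
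$\E[e^{zS_n}]$ is finite and has an analytic logarithm bounded by
$C\sig_n^2$.
\end{assumption}

By Cauchy's estimates this implies Assumption \ref{A1} and \eqref{small} for
all $m$, with a single $\ve$.

\begin{definition}
The expansion of order $r$ holds \emph{with Gaussian weights} if for every
$\theta\in(0,1)$ there is $c>0$ such that
$$
\sup_{x\in\R}\ \exp\Big(\frac\theta2\min(x^2,c\sig_n|x|)\Big)\,
|F_n(x)-\Psi_{r,n}(x)|=o(\sig_n^{-r}).
$$
\end{definition}

This implies the expansion with every power.

\begin{theorem}\label{Gauss}
Let Assumption \ref{A2} hold and let $r\ge1$. Each of the following
conditions implies the expansion of order $r$ with Gaussian weights.

(i) For all $K,N\ge1$ we have
$\sup_{\ve\le|t|\le K\sig_n^{r-1}}|\psi_n(t)|=O(\sig_n^{-N})$.

(ii) For every $K\ge1$, uniformly in $|x|\le\ln\sig_n$,
$$
\int_{\ve\le|t|\le K\sig_n^{r-1}}\big|\E[e^{(x/B_n+it)S_n}]\big|\frac{dt}{|t|}
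=o(\sig_n^{-r})\,(1+|x|)^{2r}e^{x^2/2}.
$$
\end{theorem}

\subsection{Expansions in transport distances}
\begin{theorem}\label{Trans}
Let Assumption \ref{A1} hold.

(i) For $1\le p\le m-1$ we have $\cW_p(F_n,\Phi)=O(\sig_n^{-1})$.

(ii) If $1\le r\le m-2$ and the uniform expansion of order $r$ holds, then
for $1<p<m+1$,
$$
\cW_p(F_n,\Psi_{r,n})=o\big(\sig_n^{-1-(r-1)/p}\big)
+O\big(\sig_n^{-(m-1)/p}\big).
$$

(iii) If the expansion of order $r$ holds with Gaussian weights, then
$\cW_p(F_n,\Psi_{r,n})=o(\sig_n^{-r})$ for all $1\le p<\infty$.
\end{theorem}

Part (i) adds the endpoint $p=m-1$ to \cite[Theorem 9]{H}.

\section{Proofs of the abstract results}
We usually omit the index $n$, and we write $\delta=\sig^{1-m}$. Fourier
transforms are $\hat h(t)=\int e^{itu}h(u)du$. Fix a smooth even function
$\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.
Let $\check\chi$ be the real Schwartz function with Fourier transform $\chi$.

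It is convenient to work with $G=\Psi_{m,n}$. By \eqref{diff},
$|G-\Psi_{m-2,n}|\le C\cR_n$. Let $f$ and $g$ be the Fourier--Stieltjes
transforms of $F$ and $G$, so that
$g(t)=e^{-t^2/2}\sum_{k\le m}B^{-k}P_k(it)$. Put $a=f-g$.

\subsection{Two lemmas}
The first lemma is a variant of \cite[Proposition 7]{H2}. It has one more
derivative and allows general $A_n$ and $B_n$.

\begin{lemma}\label{Low}
For $0\le j\le m+1$ and $|t|\le2\ve B$,
$$
|a^{(j)}(t)|\le C\delta|t|^{m+1-j}e^{-t^2/8}.
$$
Moreover, $|a(t)|\le C\delta|t|^{m+1}$ for all real $t$.
\end{lemma}

\begin{proof}
For $|t|\le2\ve B$ we have $(\ln f)^{(j)}=O(B^{2-j})$ when $3\le j\le m+1$.
Hence $(\ln f)''=O(1)$ and $(\ln f)'=O(1+|t|)$. Together with \eqref{small},
this shows that for $B^{1/3}\le|t|\le2\ve B$,
$$
|f^{(j)}(t)|+|g^{(j)}(t)|\le C|t|^Ce^{-t^2/4}\le C\delta e^{-t^2/8}.
$$

Now let $|t|\le B^{1/3}$. The Taylor polynomial of degree $m$ of
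$\ln f(t)+t^2/2$ is $Q(t,1/B)$. The remainder $\rho$ satisfies
$|\rho^{(j)}(t)|\le C\delta|t|^{m+1-j}$ for $0\le j\le m+1$. In particular
$\rho$ is bounded, because $m\ge2$. Since $j\le3\alpha_j$, the function
$Q(t,z)$ is also bounded for $0\le z\le1/B$. Taylor's formula in $z$ gives
$$
e^{t^2/2}a(t)=\rho(t)\int_0^1e^{Q(t,1/B)+u\rho(t)}du
+\frac1{m!}\int_0^{1/B}(1/B-z)^m\,\partial_z^{m+1}e^{Q(t,z)}dz .
$$
Since $\alpha_j\le j$, the polynomial $\partial_z^lQ$ is divisible by $t^l$.
So $\partial_z^{m+1}e^Q$ equals $t^{m+1}e^Q$ times a polynomial in $(t,z)$
with bounded coefficients. By the Leibniz rule, the $j$-th derivative of each
term on the right is at most $C\delta|t|^{m+1-j}(1+|t|)^C$. Multiplying by
$e^{-t^2/2}$ proves the first claim. The second follows, because $a$ is
bounded and $\delta|t|^{m+1}\ge1$ for $|t|\ge2\ve B$.
\end{proof}

\begin{remark}\label{Unique}
The Fourier transform of the integrable function $F-G$ is $ia(t)/t$. By Lemma
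\ref{Low} and \eqref{diff}, $\int(F_n-\Psi_{r,n})h\,dx=O(\sig_n^{-r-1})$ for
every Schwartz function $h$ and $r\le m-2$. Suppose that the uniform
expansion of order $r$ holds with other polynomials. The two approximations
differ by $\varphi$ times a polynomial of bounded degree. Testing against
finitely many $h$ shows that its coefficients are $o(\sig_n^{-r})$.
\end{remark}

We approximate the step function $\Theta=1_{[0,\infty)}$ from both sides by
band-limited functions. This idea is due to Beurling and Selberg (see
\cite{Va}), and to Prawitz \cite{Pr} in the context of smoothing
inequalities. We need rapid decay instead of extremality.

\begin{lemma}\label{Sand}
There are real functions $U_-\le\Theta\le U_+$ such that $U_\pm-\Theta$ decay
faster than every power, and $U_\pm'$ are Schwartz functions whose Fourier
transforms are supported in $[-1,1]$.
\end{lemma}

\begin{proof}
Let $U(y)=\int_{-\infty}^{y/2}\check\chi(u)du$ and
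$c_l=\sup_{[l,l+1]}|U-\Theta|$ for $l\in\mathbb Z$. The numbers $c_l$ decay
faster than every power. For small $c$ and large $C$, the function
$v(y)=C\check\chi(cy)^2\ge0$ is at least $1$ on $[0,1]$, and $\hat v$ is
supported in $[-1,1]$. Take $U_\pm=U\pm\sum_lc_lv(\cdot-l)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
It suffices to estimate $F(x)-G(x)$.

\emph{Step 1: the tails.} Let $|x|\ge\ln\sig$. The function
$y\mapsto1-\chi(2y/x)$ equals $1$ for $|y|\ge|x|$ and vanishes for
$|y|\le|x|/2$. Its integral against $d(F-G)$ is
$-\int\check\chi(u)a(2u/x)du$. By Lemma \ref{Low} this is
$O(\delta|x|^{-m-1})$. Therefore
$$
|F(x)-G(x)|\le\PP(|W|\ge|x|)+\int_{|y|\ge|x|}|G'|\,dy
\le C\delta|x|^{-m-1}+Ce^{-x^2/16}\le C\cR_n(x).
$$
From now on $|x|\le\ln\sig$, and so $\sig^{-m}\le C\cR_n(x)$.

\emph{Step 2: smoothing.} Let $\tau=TB\ge\ve B$. Since $dF$ is a positive
measure, Lemma \ref{Sand} gives
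\begin{equation}\label{sand}
|F(x)-G(x)|\le\max_{U=U_\pm}\Big(\Big|\int U(\tau(x-y))\,d(F-G)(y)\Big|
+\frac1\tau\int|U-\Theta|(u)\,|G'(x-u/\tau)|\,du\Big).
\end{equation}
For $|u|\le\sqrt\tau$ we have $|G'(x-u/\tau)|\le C\varphi(x)$, by
\eqref{diff} and because $|x|\le\sqrt\tau$. The range $|u|>\sqrt\tau$
contributes $O(\tau^{-m})$. So the second term in \eqref{sand} is at most
$C\varphi(x)/\tau+C\sig^{-m}$. By integration by parts and Fourier inversion,
the first term equals
$$
\frac1{2\pi}\Big|\int e^{-itx}\,\widehat{U'}(t/\tau)\frac{a(t)}t\,dt\Big|
=\frac1{2\pi}\Big|\int e^{-itx}\big(h(t)+b(t)f(t)-b(t)g(t)\big)dt\Big|,
$$
where
$$
h(t)=\widehat{U'}(t/\tau)\,\chi\Big(\frac t{\ve B}\Big)\frac{a(t)}t,\qquad
b(t)=\frac1t\,\widehat{U'}(t/\tau)\Big(1-\chi\Big(\frac t{\ve B}\Big)\Big).
$$
The $l$-th derivative of a dilate of a fixed smooth compactly supported
function is $O(|t|^{-l})$, uniformly in the dilation. Hence
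$|b^{(l)}(t)|\le C|t|^{-1-l}$ for $l\le2m$. Also $b$ is supported in
$\{\ve B\le|t|\le\tau\}$. In particular $\int|bg|\,dt\le C\sig^{-m}$.

\emph{Step 3: low frequencies.} By Lemma \ref{Low},
$|h^{(j)}(t)|\le C\delta|t|^{m-j}e^{-t^2/8}$ for $t\ne0$ and $j\le m+1$.
Thus $\int|h|\,dt\le C\delta$, which is enough when $|x|\le2$. For $|x|>2$
write $h(t)=h(t)\chi(xt)+h(t)(1-\chi(xt))$, and integrate the second piece by
parts $m+1$ times. We obtain
$$
\Big|\int e^{-itx}h(t)dt\Big|\le C\delta\int_{|t|\le2/|x|}|t|^mdt
+\frac{C\delta}{|x|^{m+1}}\int_{|t|\ge1/|x|}e^{-t^2/8}\frac{dt}{|t|}
\le C\cR_n(x).
$$

\emph{Step 4: high frequencies.} We have
$\int e^{-itx}b(t)f(t)dt=\E[\hat b(W-x)]$, and
\begin{equation}\label{parts}
u^l\,\hat b(u)=i^l\int e^{itu}b^{(l)}(t)dt .
\end{equation}
In particular $|u^{2m}\hat b(u)|\le C\sig^{-2m}$ for all $u$.

For $|u|\le\sig^{-1/2}/(2M)$ we have $w(x+u)\ge1/2$. On this interval the
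$l$-th derivative of $1/w(x+u)$ is therefore $O(\sig^{l/2})$, for $l\le2m$.
Let $P(u)=\sum_{l<2m}p_lu^l$ be the Taylor polynomial of $1/w(x+u)$ at $0$.
Then $|p_l|\le C\sig^{l/2}$ and
$$
|1-w(x+u)P(u)|\le C\big(1+|w(x+u)|\big)\sig^mu^{2m},\qquad u\in\R .
$$
On the above interval this is Taylor's theorem. Outside it, the bound holds
because $1+|P(u)|\le C\sig^mu^{2m}$. Since $\E|w(W)|\le M$, we conclude that
$$
\E[\hat b(W-x)]=\sum_{l<2m}p_l\,\E\big[w(W)(W-x)^l\,\hat b(W-x)\big]
+O(\sig^{-m}).
$$
By \eqref{parts}, the modulus of the $l$-th expectation is at most
$$
\int|b^{(l)}(t)|\,\big|\E[w(W)e^{itW}]\big|\,dt\le C\sig^{-l}\cJ_n(w,T).
$$
This completes the proof.\qed

\subsection{Proof of Theorem \ref{Poly}}
Note that
$(1+|x|)^{m+1}\cR_n(x)\le C\sig^{1-m}\ln\ln\sig=o(\sig^{-r})$.

(i) The right side of \eqref{diff} is at most $C\varphi(x)/\sig$ for
$|x|\le\ln\sig$, and at most $C\cR_n(x)$ otherwise. So Theorem \ref{Main}
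with $T=\ve$ and $w=1$ gives $|F-\Psi_r|\le C\varphi/\sig+C\cR_n$. This
implies \eqref{min}. Multiply \eqref{min} by $(1+|x|)^s$. For
$x^2\le4m\ln\sig$, use $(1+|x|)^s\Delta_n\le C(\ln\sig)^{s/2}\Delta_n$. For
larger $|x|$, use $(1+|x|)^s\varphi(x)\le Ce^{-x^2/4}\le C\sig^{-m}$.

(ii) If $r=1$, the minimum in \eqref{min} is at most
$(\Delta_n\varphi/\sig)^{1/2}=o(\sig^{-1})\varphi^{1/2}$. If $1\le r'<r$,
then $\sup|F-\Psi_{r'}|=O(\sig^{-r'-1})$ by \eqref{diff}, and (i) applies to
$r'$.

(iii) Take $T=K\sig^{r-1}$. For $j=0$ take $w=1$. For $j\ge1$ and $|x|\ge1$
take
$$
w(y)=\Big(\frac{By+A}{Bx+A}\Big)^j,\qquad\text{so that}\qquad
w(W)=\frac{S^j}{(Bx+A)^j}.
$$
Since $|Bx+A|\ge\sig|x|/2$, this is an $M$-weight at $x$ with a fixed $M$,
and $\cJ_n(w,T)\le C|x|^{-j}\cI_{j,n}(K)$. Theorem \ref{Main} and
\eqref{diff} give
$$
(1+|x|)^j|F(x)-\Psi_r(x)|\le\big(C/K+o(1)\big)\sig^{-r},
$$
uniformly in all $x$ if $j=0$, and uniformly in $|x|\ge1$ if $j\ge1$. Now let
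$K\to\infty$. When $j\ge1$, the range $|x|<1$ is covered by the uniform
expansion.\qed

\subsection{Proof of Theorem \ref{Gauss}}
By Assumption \ref{A2}, there is $c_1>0$ such that for real
$|\la|\le c_1\sig$,
\begin{equation}\label{mgf}
\ln\E[e^{\la W}]=\la^2/2+O\big((|\la|+|\la|^3)/\sig\big).
\end{equation}
Fix $\theta<\theta'<1$ and write $\xi(x)=\min(x^2,c\sig|x|)$. If $c$ is small,
Chernoff's bound with $\la=\pm\min(|x|,c\sig)$ gives
$\PP(|W|\ge|x|)\le Ce^{-\theta'\xi(x)/2}$. Hence
$|F-\Psi_r|\le Ce^{-\theta'\xi/2}$. This settles the range
$x^2\ge D\ln\sig$, where $D=2(r+1)/(\theta'-\theta)$.

Let $x^2\le D\ln\sig$. Choose $m\ge r+2+D/2$, so that
$\cR_n(x)\le C\sig^{-r-1}\varphi(x)$. We apply Theorem \ref{Main} with
$T=K\sig^{r-1}$. In case (i) we take $w=1$. In case (ii) we take Cram\'er's
exponential weight $w(y)=e^{x(y-x)}$, which is an $M$-weight at $x$ with a
fixed $M$ by \eqref{mgf}. Here $w(W)=e^{-x^2-xA/B}e^{xS/B}$. In both cases
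$\cJ_n(w,T)=o(\sig^{-r})(1+|x|)^{2r}\varphi(x)$, uniformly in this range.
Using \eqref{diff} we get
$$
|F(x)-\Psi_r(x)|\le\big(C/K+o(1)\big)\sig^{-r}(1+|x|)^C\varphi(x),
$$
with $C$ independent of $K$. Since $K$ is arbitrary and $\theta<1$, the
theorem follows.\qed

\subsection{Proof of Theorem \ref{Trans}}
We claim that for $0<L\le\ln\sig$,
\begin{equation}\label{Wp}
\cW_p(F,\Psi_r)\le C\Big(\int_{-L}^L|F-\Psi_r|^p\varphi^{1-p}dx\Big)^{1/p}
+\int_{|x|>L}|F-\Psi_r|^{1/p}dx .
\end{equation}
The last term is as in \cite[Corollary 3.2]{Bo1}. The first is a local form
of the known comparison of $\cW_p$ with a dual Sobolev norm, see \cite{Le}.

To prove \eqref{Wp}, let $\|u'\|_{L^q}\le1$. For $|x|>L$ we use
$|u(F)-u(\Psi_r)|\le|F-\Psi_r|^{1/p}$. For $|x|\le L$ we use
$|u(F)-u(\Psi_r)|\le|F-\Psi_r|\,u^*(\Psi_r)$, where $u^*$ is the uncentered
Hardy--Littlewood maximal function of $u'$. By \eqref{diff},
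$\Psi_r'\ge\varphi/2$ on $[-L,L]$. H\"older's inequality and the substitution
$y=\Psi_r(x)$ bound the integral over $[-L,L]$ by
$$
\Big(\int_{-L}^L|F-\Psi_r|^p(\Psi_r')^{1-p}dx\Big)^{1/p}\|u^*\|_{L^q}.
$$
Since $1<q\le\infty$, we have $\|u^*\|_{L^q}\le C$, and \eqref{Wp} follows.

For (iii), take $L=\ln\sig$ and $\theta>1-1/p$. The first term in \eqref{Wp}
is $o(\sig^{-r})$, and the second is $O(e^{-c\ln^2\sig})$.

For (i) and (ii), define $L$ by $\varphi(L)=\delta$. The right side of
\eqref{Wp} is monotone and subadditive in $|F-\Psi_r|$, so the terms of an
upper bound can be treated separately. The term $\cR_n$ contributes
$O(\delta^{1/p})$, because $\varphi\ge\delta$ on $[-L,L]$ and $p<m+1$. A term
$\sig^{-1}(1+|x|)^C\varphi$ contributes $O(\sig^{-1})$ from $[-L,L]$ and
$O(\delta^{1/p})$ from the complement. By Theorem \ref{Main} with $T=\ve$ and
by \eqref{diff}, $|F-\Phi|$ is bounded by a constant times the sum of these
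two terms. This proves (i).

For (ii) we use \eqref{min}. We may assume that $\Delta_n>0$, and we define
$x_0\ge0$ by $\varphi(x_0)=\sig\Delta_n$. Since $p>1$,
$$
\int\min(\Delta_n,\varphi/\sig)^p\varphi^{1-p}dx
\le\Delta_n^p\int_{|x|\le x_0}\varphi^{1-p}dx
+\sig^{-p}\int_{|x|>x_0}\varphi\,dx\le C\Delta_n\sig^{1-p}.
$$
The remaining contributions are $O(\delta^{1/p})$ as before, and
$\Delta_n=o(\sig^{-r})$.\qed

\subsection{A necessary condition}
\begin{lemma}\label{Nec}
Let Assumption \ref{A1} hold and let $1\le r\le m-2$. Suppose that
$\sup|F_n-\Psi_{r,n}|=o(\sig_n^{-r})$ or
$\cW_1(F_n,\Psi_{r,n})=o(\sig_n^{-r})$. Then for every $K\ge1$,
$$
\sup_{1/K\le|t|\le K\sig_n^{r-1}}|\psi_n(t)|\to0 .
$$
\end{lemma}

\begin{proof}
Fix $L\ge1$. In both cases $\int_{-2L}^{2L}|F-\Psi_r|\,dx=o(\sig^{-r})$. Let
$h(y)=\chi(y/L)e^{iBty}$. Integration by parts gives
$$
|\psi_n(t)|\le\PP(|W|>L)+\Big|\int h\,d\Psi_r\Big|+\int|h'|\,|F-\Psi_r|\,dy
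\le\frac C{L^2}+\frac C{B|t|}+(1+B|t|)\,o(\sig^{-r}).
$$
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Inhomogeneous Markov chains: a necessary and sufficient condition}

\subsection{Setup and statement}
Let $(X_j)_{j\ge1}$ be a Markov chain on a sequence of measurable spaces,
with transition operators $R_jg(x)=\int g(y)R_j(x,dy)$. Let $\mu_j$ be the
law of $X_j$. We assume uniform $\phi$-mixing in the following form: there
are $C$ and $\varrho<1$ such that for all $j,k$ and bounded measurable $g$,
\begin{equation}\label{mix}
\sup|R_j\cdots R_{j+k-1}g-\mu_{j+k}(g)|\le C\varrho^k\sup|g| .
\end{equation}
This covers the uniformly elliptic chains of \cite{DH,H} and the Doeblin
chains of \cite{HPW}.

Let $f_j$ be uniformly bounded real measurable functions with
$\E f_j(X_j,X_{j+1})=0$. For an interval of integers $I=[a,b)$ put
$$
S_I=\sum_{j\in I}f_j(X_j,X_{j+1}),\qquad\sig_I=\|S_I\|_{L^2},\qquad
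R_z^Ig(x)=\E[e^{zS_I}g(X_b)\,|\,X_a=x].
$$
Operator norms refer to the supremum norm. We assume that
$\sig_{[1,n)}\to\infty$, at an arbitrary speed. A \emph{block sequence} is a
sequence of the form
$$
S_n=S_{I_n}+u_n(X_{a_n})+v_n(X_{b_n}),\qquad I_n=[a_n,b_n),\quad
\sig_{I_n}\to\infty,
$$
where $u_n,v_n$ are uniformly bounded real functions with mean zero. The
ordinary partial sums are one example. Requiring an expansion for all block
sequences is a form of stability, similar to the one used in \cite{DH} for
$r=1$.

\begin{theorem}\label{MC}
For every $r\ge1$ the following are equivalent.
\begin{itemize}
\item[(a)] For every $K\ge1$,
$$
\sup_{1/K\le|t|\le K\sig_I^{r-1}}\|R^I_{it}\|\to0\qquad
\text{as }\sig_I\to\infty,\text{ uniformly in }I.
$$
\item[(b)] Every block sequence obeys the uniform expansion of order $r$.
\item[(c)] Every block sequence obeys the expansion of order $r$ with
Gaussian weights.
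\item[(d)] Every block sequence satisfies
$\cW_p(F_n,\Psi_{r,n})=o(\sig_n^{-r})$ for all $1\le p<\infty$.
\end{itemize}
\end{theorem}

A bound $\|R_{it}^I\|\le C\exp(-c\sig_I^2|t|^{-\zeta})$ away from the origin,
with $\zeta(r-1)<2$, implies (a) at a stretched exponential rate. Bounds of
this kind are used in \cite{DH,H,HPW}. No rate is needed here because the
frequencies where the norm is close to $1$ are necessarily far apart.

\subsection{Estimates on the operators}
We begin with the usual martingale decomposition. By \eqref{mix} the
functions $h_j(x)=\sum_{k\ge j}\E[f_k(X_k,X_{k+1})|X_j=x]$ are uniformly
bounded, and $\mu_j(h_j)=0$. Replace $f_j(x,y)$ by
$f_j(x,y)+h_{j+1}(y)-h_j(x)$. This changes $\sig_I$ by $O(1)$, and it changes
neither $\|R_{it}^I\|$ nor the class of block sequences. So in the rest of
this section we may assume that the summands are martingale differences. Then
$$
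\sig_I^2=\sum_{j\in I}s_j^2,\qquad s_j=\|f_j(X_j,X_{j+1})\|_{L^2}.
$$
The operator in \eqref{mix} has norm at most $2$ from $L^1(\mu_{j+k})$ to
$L^1(\mu_j)$. By interpolation,
\begin{equation}\label{mix2}
\|R_j\cdots R_{j+k-1}g-\mu_{j+k}(g)\|_{L^2(\mu_j)}
\le C\varrho^{k/2}\|g\|_{L^2(\mu_{j+k})}.
\end{equation}

The next lemma plays the role of the sequential Perron--Frobenius theorem in
\cite{DH}. We prove it directly, since we need uniformity in $I$ and $V$.

\begin{lemma}\label{PF}
There are $c_0\in(0,1/10)$ and $C$ such that for all $I$, all complex
$|z|\le c_0$ and all complex functions $V$ with $\sup|V-1|\le c_0$,
$$
R_z^IV=e^\Gamma(1+g),\qquad|\Gamma|\le C(1+|z|^2\sig_I^2),\qquad
\sup|g|\le1/4 .
$$
The number $\Gamma$ is analytic in $z$ if $V$ is fixed, or if $V=e^{zv}$ with
$v$ bounded.
\end{lemma}

\begin{proof}
Write $R_{j,z}=R_z^{[j,j+1)}$. Put $\la_b=\mu_b(V)$ and $g_b=V/\la_b-1$. For
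$j=b-1,\dots,a$ define
$$
D_j=(R_{j,z}-R_j)(1+g_{j+1}),\qquad\la_j=1+\mu_j(D_j),\qquad
1+g_j=\la_j^{-1}R_{j,z}(1+g_{j+1}).
$$
Then $\mu_j(g_j)=0$. Set $\zeta_b=g_b$ and
$$
\zeta_j=g_j-R_jg_{j+1}
=\la_j^{-1}\big(D_j-\mu_j(D_j)(1+R_jg_{j+1})\big).
$$
These functions have mean zero, and
$g_j=\sum_{k=j}^bR_j\cdots R_{k-1}\zeta_k$.

We have $\sup|\zeta_b|\le Cc_0$. If $\sup|g_{j+1}|\le1$, then
$\sup|D_j|\le Cc_0$, so $|\la_j-1|\le1/2$ and $\sup|\zeta_j|\le Cc_0$ for
small $c_0$. By \eqref{mix} and backward induction, all these quantities are
well defined and $\sup|g_j|\le Cc_0\le1/4$.

Next, $\|D_j\|_{L^2}\le C|z|s_j$, and so $\|\zeta_j\|_{L^2}\le C|z|s_j$ for
$j<b$. By \eqref{mix2} and Young's convolution inequality,
$$
\sum_{j=a}^b\|g_j\|_{L^2}^2\le C\sum_{j=a}^b\|\zeta_j\|_{L^2}^2
\le C(1+|z|^2\sig_I^2).
$$
Since $f_j$ has mean zero,
$|\la_j-1|\le C|z|^2s_j^2+C|z|s_j\|g_{j+1}\|_{L^2}$ for $j<b$. Hence
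$\sum_{j=a}^b|\la_j-1|\le C(1+|z|^2\sig_I^2)$. Take $g=g_a$, and let $\Gamma$
be the sum of the principal logarithms of $\la_a,\dots,\la_b$.
\end{proof}

For $I=[a,b)$ define
$$
N_I(t)=\sup_{|U|,|V|\le1}\big|\E[U(X_a)e^{itS_I}V(X_b)]\big|,\qquad
d_I(t)=\sqrt{2(1-N_I(t))}.
$$
These functions are continuous in $t$. When one of $U,V$ is fixed, the best
choice of the other can be taken of modulus one. Therefore
$$
d_I(t)=\inf_{|U|=|V|=1}\big\|U(X_a)e^{itS_I}V(X_b)-1\big\|_{L^2}.
$$
For numbers of modulus one, $|\alpha\bar\beta-1|\le|\alpha-1|+|\beta-1|$.
Thus $d=d_I$ satisfies
\begin{equation}\label{sub}
d(t-u)\le d(t)+d(u),\qquad t,u\in\R .
\end{equation}
Also $|R_{it}^Ig|\le R_a\cdots R_{a+k-1}|R_{it}^{[a+k,b)}g|$. So \eqref{mix}
yields, for $k<b-a$,
\begin{equation}\label{NR}
N_I(t)\le\|R_{it}^I\|\le N_{[a+k,b)}(t)+C\varrho^k .
\end{equation}

\begin{lemma}\label{Ops}
Every block sequence satisfies Assumption \ref{A2}. Moreover, there is
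$c_1>0$ such that if $\sig_I\ge1/c_0$, then for real $t$ and $\la$,
\begin{align}
N_I(t)&\le Ce^{-\sig_I^2t^2/8}&&\text{if }|t|\le c_1,\label{Nsmall}\\
\|R^I_{\la+it}-R^I_{it}\|&\le C|\la|\sig_I&&\text{if }|\la|\sig_I\le1/2 .
\label{tilt}
\end{align}
\end{lemma}

\begin{proof}
Let $U$ and $V$ be within $c_0$ of $1$, and put
$Z(z)=\E[U(X_a)e^{zS_I}V(X_b)]$. By Lemma \ref{PF},
$Z(z)=e^\Gamma\mu_a(U(1+g))$ for $|z|\le c_0$, and the last factor is within
$1/2$ of $1$. Taking $U=e^{zu_n}$ and $V=e^{zv_n}$ with $|z|$ small proves
the first claim.

Now let $U,V$ be real and independent of $z$. Then $Z$ has an analytic
logarithm bounded by $C\sig_I^2$. The ratio $Z(z)/Z(0)$ is the moment
generating function of $S_I$ under a probability measure whose density with
respect to $\PP$ is at least $1/2$. Under this measure the variance of $S_I$
is at least $\sig_I^2/2$. Cauchy's estimates and Taylor's formula give
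$$
\ln|Z(it)/Z(0)|\le-\sig_I^2t^2/4+C\sig_I^2|t|^3,\qquad|t|\le c_0/2 .
$$
Any complex function $U$ with $|U|\le1$ is a linear combination, with bounded
coefficients, of $1$, $1+c_0\operatorname{Re}U$ and
$1+c_0\operatorname{Im}U$. This proves \eqref{Nsmall}.

Finally, Lemma \ref{PF} gives
$\|R_z^I\|\le\sup R^I_{\operatorname{Re}z}1\le C$ on the strip
$|\operatorname{Re}z|\le1/\sig_I$. Cauchy's estimate for the derivative gives
\eqref{tilt}.
\end{proof}

\subsection{Resonant frequencies are sparse}
The use of \eqref{sub} to control level sets of characteristic functions is
in the spirit of Hal\'asz \cite{Hal}. Let $\nu(dt)=dt/|t|$.

\begin{lemma}\label{Sparse}
Let $d:\R\to[0,\infty)$ be measurable and satisfy \eqref{sub}. Suppose that
$0<h<L$ and that $d(t)\ge1$ for $h\le|t|\le L$. Then for all $T>0$,
$$
\nu\{t:\ h\le|t|\le T,\ d(t)<1/2\}\le2hT/L^2 .
$$
\end{lemma}

\begin{proof}
The set does not meet $[-L,L]$. Suppose that two of its points $t,u$ lie in
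$(lL,(l+1)L]$, where $l\ge1$. Then $|t-u|<L$ and $d(t-u)<1$, so $|t-u|<h$.
This interval therefore contributes at most $h/L$. At most $T/L$ such
intervals meet the set. Negative $t$ are treated in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{MC}}
Clearly (c) implies (b). It implies (d) by Theorem \ref{Trans}(iii).

\emph{Each of (b) and (d) implies (a).} By \eqref{NR} it is enough to prove
(a) with $N_I(t)$ in place of $\|R_{it}^I\|$. If this fails, there are $K$,
$c>0$, intervals with $\sig_{I_n}\to\infty$, frequencies with
$1/K\le|t_n|\le K\sig_{I_n}^{r-1}$, and functions $U_n,V_n$ of modulus one
such that
$$
\big|\E[U_n(X_{a_n})e^{it_nS_{I_n}}V_n(X_{b_n})]\big|\ge c .
$$
Write $U_n=e^{it_nu_n}$ and $V_n=e^{it_nv_n}$ with $|u_n|,|v_n|\le\pi K$.
After centering $u_n$ and $v_n$ we obtain a block sequence with
$|\psi_n(t_n)|\ge c$. This contradicts Lemma \ref{Nec}.

\emph{(a) implies (c).} We verify condition (ii) of Theorem \ref{Gauss} for a
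block sequence $S_n$. Fix $K,\omega\ge1$. The constants below do not depend
on $K$ or $\omega$, although the required size of $n$ does. Put
$\sig=\sig_n=\sig_{I_n}+O(1)$, $T=K\sig^{r-1}$ and
$k_*=\lfloor\ln^3\sig\rfloor$. Fix $k_0$ such that the last term of
\eqref{NR} is at most $1/16$ for $k=k_0$.

For each $k\le k_*$, cut $I_n$ into $k$ consecutive intervals $J$ with
$\sig_J^2=\sig_{I_n}^2/k+O(1)$. This is possible since the $s_j$ are bounded.
Let $J'$ be $J$ without its first $k_0$ points. Uniformly in $k\le k_*$, both
$\sig_J$ and $\sig_{J'}$ are asymptotic to $\sig/\sqrt k$, and they tend to
infinity. By \eqref{Nsmall}, \eqref{NR} and (a), we have $N_{J'}(t)\le1/2$,
that is $d_{J'}(t)\ge1$, whenever
$$
C\sqrt k/\sig\le|t|\le\omega(\sig/\sqrt k)^{r-1}.
$$
Let $E_k$ be the set of $t$ with $\ve\le|t|\le T$ for which $d_{J'}(t)<1/2$
holds for at least half of the $k$ intervals. Lemma \ref{Sparse} and Markov's
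inequality give
\begin{equation}\label{Ek}
\nu(E_k)\le C\,\frac{\sqrt k}{\sig}\cdot
\frac{K\sig^{r-1}}{\omega^2(\sig/\sqrt k)^{2r-2}}
\le CK\omega^{-2}\sig^{-r}k^r .
\end{equation}

Let $|x|\le\ln\sig$, $\la=x/B_n$ and $k_1=\lceil D(1+x^2)\rceil$, where $D$
is a large constant. Then $k_1\le k_*$. For $k_1\le k\le k_*$ we have
$|\la|\sig_J\le2/\sqrt D$. By \eqref{tilt} we can choose $D$ so that
$\|R^J_{\la+it}\|\le\|R^J_{it}\|+0.01$ for all $t$. Always
$\|R^J_{it}\|\le1$. If $d_{J'}(t)\ge1/2$, then $N_{J'}(t)\le7/8$, and so
$\|R_{it}^J\|\le15/16$. Consequently, if $\ve\le|t|\le T$ and $t\notin E_k$,
$$
\big|\E[e^{(\la+it)S_n}]\big|\le C\prod_J\|R^J_{\la+it}\|
\le C(1.01\cdot0.95)^{k/2}\le Ce^{-ck}.
$$
For every $t$ the left side is at most $\E[e^{\la S_n}]\le Ce^{x^2/2}$, by
\eqref{mgf}. Each $t$ lies in $E_{k_1}$, or in $E_{k+1}\setminus E_k$ for
some $k_1\le k<k_*$, or outside $E_{k_*}$. Therefore, by \eqref{Ek},
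\begin{align*}
\int_{\ve\le|t|\le T}\big|\E[e^{(\la+it)S_n}]\big|\frac{dt}{|t|}
&\le Ce^{x^2/2}\nu(E_{k_1})+C\sum_{k=k_1}^{k_*-1}e^{-ck}\nu(E_{k+1})
+Ce^{-ck_*}\ln\frac T\ve\\
&\le CK\omega^{-2}\sig^{-r}(1+|x|)^{2r}e^{x^2/2}.
\end{align*}
Since $\omega$ is arbitrary, Theorem \ref{Gauss}(ii) applies.\qed

\section{Examples with stationarity}

\subsection{Elliptic chains and independent summands}
Here the criterion involves only the law of one summand, and no boundary
terms are needed.

\begin{theorem}\label{Stat}
Let $r\ge2$ and $S_n=Y_1+\dots+Y_n$, where the $Y_j$ are centered and
non-degenerate, with common characteristic function $\psi$.

(i) Suppose that $Y_j=f(X_j)$, where $f$ is bounded and $(X_j)$ is a
stationary Markov chain with marginal $\mu$ and kernel
$R(x,\cdot)\ge\ve_0\mu$ for some $\ve_0\in(0,1)$. Then \eqref{Crit} is
equivalent to each of the following: the uniform expansion of order $r$; the
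expansion of order $r$ with Gaussian weights; the estimate
$\cW_p(F_n,\Psi_{r,n})=o(n^{-r/2})$ for all $1\le p<\infty$.

(ii) Suppose that the $Y_j$ are iid and $\E|Y_1|^{m+1}<\infty$ for some
integer $m\ge r+2$. Then \eqref{Crit} is equivalent to the uniform expansion
of order $r$, and also to the expansion of order $r$ with power $m+1$.
\end{theorem}

\begin{proof}
In case (i) write $R=\ve_0\mu+(1-\ve_0)\tilde R$, where $\tilde R$ is a
Markov kernel. This gives \eqref{mix}. Let $R_{it}g=e^{itf}Rg$. Expanding
both kernels in $R_{it}^2$, as in \cite{HPW}, gives
$\|R_{it}^2\|\le1-\ve_0^2(1-|\psi(t)|)$. Hence
\begin{equation}\label{up}
|\psi_n(t)|\le\|R_{it}^n\|\le
\exp\big(-\ve_0^2\lfloor n/2\rfloor(1-|\psi(t)|)\big).
\end{equation}
Letting $t\to0$ shows that $\sig_n^2\ge cn$, while \eqref{mix2} gives
$\sig_n^2\le Cn$. Assumption \ref{A1} holds by Lemma \ref{Ops} in case (i),
and because $\ln\psi_n=n\ln\psi$ in case (ii).

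\emph{Necessity.} Fix $t$. Let $\xi_j\in[-\pi,\pi)$ be congruent to
$tY_j-\arg\psi(t)$ modulo $2\pi$, with $\arg0=0$. Then
$1-|\psi(t)|=\E[1-\cos\xi_1]\ge2\pi^{-2}\E[\xi_1^2]$. By \eqref{mix2} or by
independence,
$$
|\psi_n(t)|=\big|\E[e^{i(\xi_1+\dots+\xi_n)}]\big|
\ge1-\tfrac12\Var(\xi_1+\dots+\xi_n)\ge1-Cn(1-|\psi(t)|).
$$
Suppose that one of the listed expansions holds. By Lemma \ref{Nec}, for each
$K$ and all large $n$ we have $n(1-|\psi(t)|)\ge c$ for
$1\le|t|\le Kn^{(r-1)/2}$, with $c$ independent of $K$. Choose
$n=\lceil(|t|/K)^{2/(r-1)}\rceil$. We find that the lower limit of the
expression in \eqref{Crit} is at least $cK^{2/(r-1)}$. This proves
\eqref{Crit}.

\emph{Sufficiency.} Condition \eqref{Crit} forces $|\psi(t)|<1$ for $t\ne0$,
since otherwise $|\psi|$ would equal $1$ along an arithmetic progression.
Treating bounded $t$ by compactness and large $t$ by \eqref{Crit}, we get for
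every $K\ge1$,
\begin{equation}\label{inf}
\inf\big\{\ell(1-|\psi(t)|):\ 1/K\le|t|\le K\ell^{(r-1)/2}\big\}\to\infty
\qquad\text{as }\ell\to\infty .
\end{equation}
In case (i), \eqref{up} and \eqref{inf} give condition (a) of Theorem
\ref{MC}, which finishes the proof.

In case (ii), cut $S_n$ into $m+2$ blocks of almost equal length, and expand
$S_n^j$ in the block sums, for $0\le j\le m+1$. Every monomial misses at
least one block. Independence and Rosenthal's inequality give
$\E|S_n|^j=O(\sig_n^j)$ and
$$
|\psi_n^{(j)}(t)|\le C\sig_n^je^{-cn(1-|\psi(t)|)}.
$$
Fix $K,\omega\ge1$. For $k\le k_*=\lfloor\ln^3n\rfloor$ let
$d(t)=\frac12\sqrt{n(1-|\psi(t)|)/k}$. This function satisfies \eqref{sub},
because it is a multiple of
$\inf_{|\alpha|=1}\|\alpha e^{itY_1}-1\|_{L^2}$. Near the origin
$1-|\psi(t)|\ge ct^2$. Together with \eqref{inf} this gives $d(t)\ge1$ for
$C\sqrt{k/n}\le|t|\le\omega(n/k)^{(r-1)/2}$. By Lemma \ref{Sparse},
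$$
\nu\big\{t:\ \ve\le|t|\le K\sig_n^{r-1},\ n(1-|\psi(t)|)<k\big\}
\le CK\omega^{-2}\sig_n^{-r}k^r .
$$
Consequently
$$
\cI_{j,n}(K)\le CK\omega^{-2}\sig_n^{-r}\sum_{k\ge1}e^{-c(k-1)}k^r
+Ce^{-ck_*}\ln n .
$$
As $\omega$ is arbitrary, \eqref{Ij} holds. Apply Theorem \ref{Poly}(iii)
with $j=0$ and with $j=m+1$.
\end{proof}

\subsection{Dynamical systems and products of random matrices}
The stationary scheme of \cite{H} provides a representation
$\E[e^{zS_n}]=e^{n\Pi(z)}(U(z)+O(\varrho^n))$ near $z=0$. Here $\varrho<1$,
the functions $\Pi$ and $U$ are analytic, $\Pi(0)=0$, $\Pi''(0)>0$ and
$U(0)=1$. Taking logarithms gives $\sig_n^2\asymp n$ and Assumption \ref{A2}.
Suppose also that for each $K$ there are $c,C>0$ with
$$
|\psi_n(t)|\le C(1+|t|)e^{-cn|t|^{-\zeta}},\qquad
\ve\le|t|\le Kn^{(r-1)/2},
$$
where $\zeta\ge0$ and $\zeta(r-1)<2$. This is what the operator bound used in
\cite{H} for expanding maps and random matrices gives. Then condition (i) of
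Theorem \ref{Gauss} holds. So under these hypotheses the expansion of order
$r$ has Gaussian weights, and its error in every $\cW_p$ is $o(n^{-r/2})$.

\section{Additional examples: optimality}
We use the following construction. Let $V_n$ have characteristic function
$e^{-t^2/2}(1+\eta_n(t))$, where
\begin{equation}\label{eta}
|\eta_n^{(j)}(t)|\le C\delta_n\qquad\text{for }|t|\le n/4,\quad
0\le j\le m+1,
\end{equation}
and $\delta_n\le n^{1-m}$. Put $S_n=n(V_n-\E V_n)$, $A_n=-n\E V_n$ and
$B_n=n$, so that $W_n=V_n$. The derivatives of $\ln(1+\eta_n)$ up to order
$m+1$ are $O(\delta_n)$ on $[-n/4,n/4]$. Hence $A_n=O(1)$, $\sig_n=n+O(1)$,
Assumption \ref{A1} holds, and
$|\Psi_{r,n}-\Phi|\le C\delta_n(1+|x|)^C\varphi$.

\begin{example}[Condition \eqref{Der} does not exclude an atom]\label{Atom}
Let $\beta=1/\sup|\check\chi|$. Let $V_n$ have an atom of mass
$c_n\beta\varphi(0)/n$ at the origin, and an absolutely continuous part with
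density $c_n\varphi(x)(1-\beta\check\chi(nx))\ge0$. Here $c_n$ is the
normalizing constant. This law is symmetric, and its characteristic function
is
$$
c_n\Big(e^{-t^2/2}+\frac\beta{2\pi n}\int(1-\chi)\Big(\frac{t-v}n\Big)
e^{-v^2/2}dv\Big).
$$
For $|t|\le n/4$ only $|v|\ge3n/4$ contributes. There the second term and its
derivatives are $O(e^{-9n^2/32})$, whereas $e^{t^2/2}\le e^{n^2/32}$. Thus
$c_n=1+O(e^{-9n^2/32})$, and \eqref{eta} holds for every $m$ with
$\delta_n=e^{-n}$.

On the whole line the $m$-th derivative of the second term is $O(n^{-m-1})$.
So $\psi_n^{(m)}(t)=O(1/n)$ uniformly in $|t|\ge c$, and the integral in
\eqref{Der} is $O(n^{-1}\ln n)$. Both hypotheses of \cite[Theorem 8]{H}
therefore hold for every $m\ge3$. But $F_n$ has a jump of order $1/\sig_n$,
so even the uniform expansion of order one fails.
\end{example}

\begin{example}[The logarithm in Theorem \ref{Poly}(i) is sharp]
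Let $r\ge2$ and $s>0$. Put $d_n=n^{-r}(\ln n)^{-s/2}$,
$x_n=\frac12\sqrt{\ln n}$ and
$$
F_n(x)=\Phi(x)+d_n\cos\big(n(x-x_n)\big)e^{-2(x-x_n)^2}.
$$
The derivative of the second term is bounded in modulus by
$$
2nd_ne^{-(x-x_n)^2}\le2nd_ne^{x_n^2}e^{-x^2/2}=o(1)\varphi(x).
$$
So $F_n$ is a distribution function. Its characteristic function is
$$
e^{-t^2/2}-it\,d_n\sqrt{\pi/8}\,e^{itx_n}
\big(e^{-(t-n)^2/8}+e^{-(t+n)^2/8}\big).
$$
Hence \eqref{eta} holds for every $m$ with $\delta_n=e^{-n}$. The uniform
error $\Delta_n$ is asymptotic to $d_n$, while
$$
x_n^s\,|F_n(x_n)-\Psi_{r,n}(x_n)|\sim2^{-s}n^{-r}.
$$
Thus the uniform expansion of order $r$ holds, and the one with power $s$
fails. In particular $o$ cannot be replaced by $O$ in Theorem \ref{Poly}(i).

The same formula gives $\cI_{j,n}(K)=O(d_nx_n^j)$, which is $o(n^{-r})$ for
all $j<s$. So for $r\ge2$ the power $j$ in Theorem \ref{Poly}(iii) cannot be
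increased either.
\end{example}

\begin{example}[The remainder $\cR_n$ is sharp]
Take centered iid summands with a density, with $\E|Y_1|^{m+1}<\infty$, and
with no finite moment of higher order. Assumption \ref{A1} and \eqref{Crit}
hold. An expansion with power $s>m+1$ would give $S_n$, and hence $Y_1$, a
finite moment of order larger than $m+1$. So the power $m+1$ is optimal.

The logarithm in $\cR_n$ cannot be removed under Assumption \ref{A1} either.
Let $N=\lfloor\sqrt{\ln n}\rfloor$, $\delta_n=n^{1-m}$ and
$$
F_n(x)=\Phi(x)+\frac{\delta_n}{N^{m+1}}\sum_{k=1}^N
\frac{\Phi(x-N-k)-\Phi(x-N+k)}k .
$$
For $x\ge N$ every summand is nondecreasing. For $x\le N$ we have
$\varphi(x-N+k)\le e^{N^2/2}\varphi(x)\le\sqrt n\,\varphi(x)$. So $F_n$ is a
distribution function, and
$$
\eta_n(t)=2i\delta_nN^{-m-1}e^{iNt}\sum_{k=1}^N\frac{\sin kt}k .
$$
The sum is bounded by an absolute constant, and its $j$-th derivative by
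$N^j$ for $j\ge1$. Thus \eqref{eta} holds. On the other hand,
$$
|F_n(N)-\Psi_{m-2,n}(N)|\ge c\,\delta_nN^{-m-1}\ln N\ge c\,\cR_n(N).
$$
With $w=1$ and $T=e^n$, the other two terms in Theorem \ref{Main} are
exponentially small in $n$.
\end{example}

\end{document}
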